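\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oB}{\overline{B}}
\newcommand{\pc}{p_{\mathrm c}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The critical probability of confetti percolation in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Confetti percolation, dead leaves model, high dimensions, Gordon's inequality, second moment method}

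\begin{abstract}
In confetti percolation, unit balls of $\R^d$ are piled up according to a Poisson process. Each ball is black with probability $p$, and each point of space takes the color of the topmost ball covering it. The critical probability is known to be $1/2$ in the plane. We determine its order of magnitude in high dimensions: for all large $d$ it lies between $2^{-d}/(100d)$ and $100\cdot 2^{-d}/d$. At this scale the unbounded black component relies on balls buried at depth of order $d$, which account for an exponentially small fraction of the black volume. The upper bound comes from a convex relaxation of the problem of avoiding the white balls, combined with a second moment count of oriented paths. The lower bound comes from a first moment count, in which a deeper ball can matter only if it nearly shares a point with two other black balls.
\end{abstract}

\maketitle
\tableofcontents

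\section{Introduction}

This paper concerns the percolation threshold of the dead leaves coloring of $\R^d$ when $d$ is large. In the Boolean model, two overlapping balls are always connected. In the dead leaves model, only the visible parts of the balls count, and the visible part of a deep ball is what remains after many other balls have been removed from it. The threshold therefore depends on the depth down to which these remains can still carry a path. We show that this depth is proportional to the dimension, and we obtain the critical probability up to an absolute constant factor.

\subsection{Model and main results}

Let $\kappa_d$ be the volume of the unit ball of $\R^d$. Consider a Poisson process on $\R^d\times(0,\infty)$ with intensity $\kappa_d^{-1}\,\mathrm{d}a\,\mathrm{d}t$. A point $(a,t)$ of the process is a \emph{leaf} with \emph{center} $a$ and \emph{depth} $t$, and it occupies the closed unit ball around $a$. With this normalization, a given point is covered on average by $T$ leaves of depth at most $T$. Each leaf is independently black with probability $p$ and white otherwise.

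The \emph{top leaf} at $x\in\R^d$ is the leaf of smallest depth that contains $x$. The \emph{black set} $\cB$ consists of the points whose top leaf is black. The critical probability is
\[
\pc(d)=\inf\bigl\{p\colon \PP\bigl(\overline{\cB}\text{ has an unbounded connected component}\bigr)>0\bigr\}.
\]
We prove that, for all sufficiently large $d$,
\begin{equation}\label{eq:main}
\frac{1}{100}\cdot\frac{2^{-d}}{d}\;\le\;\pc(d)\;\le\;100\cdot\frac{2^{-d}}{d}.
\end{equation}
The same bounds hold if $\overline{\cB}$ is replaced by the interior of $\cB$, so the convention for coloring boundary points is immaterial. More generally, if all leaves deeper than $T\ge1$ are discarded, the threshold has order $2^{-d}/\min\{T,d\}$.

We have not optimized the constants in~\eqref{eq:main}, and we do not prove that $d\,2^d\pc(d)$ converges.

\subsection{Motivation}

A leaf meets on average $pT2^d$ black leaves of depth at most $T$. This suggests that $\pc(d)\approx 2^{-d}/T$ for an effective depth $T$, and there are two obvious candidates for $T$. Most of the volume is covered by the leaves of bounded depth, which suggests a threshold of order $2^{-d}$. Covering every point of a unit ball requires depth of order $d\log d$, so leaves remain visible down to that depth, which suggests $2^{-d}/(d\log d)$.

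By~\eqref{eq:main}, neither guess is correct. The relevant depth is the one at which the uncovered set breaks into small pieces. Finding a path in the uncovered set is a random constraint satisfaction problem with $d$ continuous variables and a number of relevant constraints proportional to $T$. This is why the transition occurs at $T\asymp d$.

\subsection{Related work}

The dead leaves model goes back to Matheron; see~\cite{BGR} for its basic theory. Benjamini and Schramm~\cite{BS} asked whether the critical probability of the two-colored planar model is $1/2$. This was proved for square leaves by Hirsch~\cite{Hirsch} and for disks by M\"uller~\cite{Muller}. Sharpness of the phase transition is studied in~\cite{ATT,LPY}. We are not aware of an earlier determination of the order of $\pc(d)$ in high dimensions.

The corresponding question has been studied for the other standard models. Kesten~\cite{Kesten} treated $\mathbb{Z}^d$. Penrose~\cite{Penrose} showed that the critical mean degree of the Boolean model tends to $1$. The closest result is that of Balister, Bollob\'as and Quas~\cite{BBQ}, who showed that the critical probability of Poisson--Voronoi percolation is $2^{-d}$ up to polynomial factors in $d$. The sharper asymptotics $e\,2^{-d}/d$ for that model have been announced by Conijn, Irlbeck, Kabluchko and M\"uller. Voronoi cells are convex, so the problem there is to understand which cells are adjacent. For confetti, one also has to decide which leaves can be crossed.

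In the physics literature, the uncovered set is the configuration space of the random Lorentz gas. Mean-field and numerical studies of that model work at the scale $T\asymp d$; see~\cite{JC,BCC}. We do not use any result from these papers.

\subsection{Outline of proofs}

For the upper bound we keep only the leaves of depth at most $0.3d$. A given point $x$ is then very likely to be covered by a white leaf, but a displacement of length at most $d^{-1/2}$ can uncover it. We linearize the constraints on this displacement. The resulting feasible set is convex, and Gordon's inequality shows that it is nonempty with high probability, as in Stojnic's treatment of the spherical perceptron~\cite{Stojnic}. Convexity allows the displacement to be chosen continuously along a path. We then construct an infinite chain of black leaves along which this is possible, using the second moment method for oriented paths that Cox and Durrett~\cite{CD} attribute to Kesten.

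For the lower bound we first show that the white leaves of depth at most $99d$ leave only small pockets uncovered, except at very rare locations. This combines the double sampling argument of~\cite{VC,HW} with the binary tree embeddings of Sznitman~\cite{Sznitman} and R\'ath~\cite{Rath}. The deeper black leaves are visible only inside the pockets. We cannot account for them by enlarging the other leaves by the diameter of a pocket, because this would multiply the mean degree by an unbounded factor. Instead, we observe that a deep leaf creates a connection only when three black leaves nearly share a point. The exponential growth rate of the volume of such configurations is close to $3\sqrt3/2$, compared with $4$ for arbitrary chains of three leaves, so they are negligible.

\subsection{Overview}

Section~\ref{sec:results} contains the precise statements. Section~\ref{sec:background} collects standard tools and derives two estimates from them. The two bounds are proved in Section~\ref{sec:proofs}. Two elementary lemmas are proved in Appendix~\ref{sec:appendix}.

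\section{Main results}\label{sec:results}

\begin{defn}
For $T\in(0,\infty]$, let $\cB_T$ be the set of points whose top leaf is black and has depth at most $T$. Define $\pc(d,T)$ in the same way as $\pc(d)$, with $\cB_T$ in place of $\cB=\cB_\infty$.
\end{defn}

The set $\cB_T$ is increasing in $T$ and, under the usual coupling, in $p$. Throughout, ``for large $d$'' means for $d\ge d_0$, where $d_0$ is an absolute constant.

\subsection{The supercritical bound}

\begin{thm}\label{thm:super}
For large $d$, if $0<T\le 0.3d$ and $pT2^d\ge30$, then almost surely the interior of $\cB_T$ contains an unbounded continuous path.
\end{thm}

\subsection{The subcritical bound}

\begin{thm}\label{thm:sub}
For large $d$, if $p\le 2^{-d}/(100d)$, then almost surely every connected component of $\overline{\cB}$ is bounded.
\end{thm}

\subsection{Dependence on the depth}

The two theorems determine the order of the threshold at every depth. The case $T=\infty$ of the following statement is~\eqref{eq:main}.

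\begin{cor}\label{cor:depth}
For large $d$ and all $T\in[1,\infty]$,
\[
\frac1{100}\cdot\frac{2^{-d}}{\min\{T,d\}}\le \pc(d,T)\le 100\cdot\frac{2^{-d}}{\min\{T,d\}}.
\]
\end{cor}

\begin{proof}
For the upper bound, apply Theorem~\ref{thm:super} at depth $0.3\min\{T,d\}$. For $T\ge d$, the lower bound follows from Theorem~\ref{thm:sub}.

For $T<d$, the set $\overline{\cB_T}$ is contained in the union of the black leaves of depth at most $T$. Consider the chains of $n+1$ distinct such leaves that start in a fixed bounded set and in which consecutive leaves intersect. Their expected number is at most a constant times $(pT2^d)^n$. Hence there is no unbounded component when $pT2^d<1$.
\end{proof}

\begin{rmk}
Take $p=100\cdot2^{-d}/d$. Then $\cB$ percolates, while the last argument shows that $\cB_{d/200}$ does not. The depth of the top leaf at a given point is exponentially distributed with mean one. Thus $\cB_{d/200}$ contains all but a fraction $e^{-d/200}$ of the black volume.
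\end{rmk}

\section{Background}\label{sec:background}

\subsection{Volumes and Poisson processes}

We write $B(x,r)$ and $\oB(x,r)$ for open and closed balls, and $|A|$ for the volume of a set $A$. The letters $c,C$ denote positive absolute constants. We set
\[
\rho=d^{-1/2}.
\]
By Stirling's formula,
\begin{equation}\label{eq:kappa}
\kappa_{d-1}/\kappa_d=(1+o(1))\sqrt{d/(2\pi)}.
\end{equation}
For all $x,y\in\R^d$,
\begin{equation}\label{eq:overlap}
|B(x,1)\cap B(y,1)|\le\kappa_d\,e^{-d|x-y|^2/8},\qquad |B(y,1)\setminus B(x,1)|\le\kappa_{d-1}|x-y|.
\end{equation}
The first bound holds because the intersection lies in a ball of radius $(1-|x-y|^2/4)_+^{1/2}$. The second follows by integrating along lines parallel to $x-y$.

An $s$-separated subset of a ball of radius $r$ has at most $(1+2r/s)^d$ points. By an \emph{$s$-net} of a set we mean a maximal $s$-separated subset. Every point of the set is within distance $s$ of such a net.

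We use the multivariate Mecke formula, the ergodicity of the Poisson process under translations, and the Harris--FKG inequality, which states that decreasing events of a Poisson process are positively correlated; see~\cite{LP}. We also use Anderson's inequality~\cite{Anderson}: if a random vector $S$ has a symmetric log-concave law, then
\begin{equation}\label{eq:anderson}
\PP\bigl(S\in\oB(y,r)\bigr)\le\PP(|S|\le r)\qquad\text{for all }y\text{ and }r.
\end{equation}

\subsection{Random linear inequalities}

Let $G\in\R^{m\times d}$, $\xi\in\R^m$ and $\zeta\in\R^d$ have independent standard Gaussian entries. We use Gordon's inequality~\cite{Gordon} in the form given in~\cite{TOH}. For compact sets $A_1\subset\R^m$ and $A_2\subset\R^d$ and a continuous function $\psi$ on $A_1\times A_2$,
\begin{equation}\label{eq:gordon}
\PP\Bigl(\min_{\lambda\in A_1}\max_{z\in A_2}\bigl(\langle\lambda,Gz\rangle+\psi(\lambda,z)\bigr)<0\Bigr)
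\le2\,\PP\Bigl(\min_{\lambda\in A_1}\max_{z\in A_2}\bigl(|\lambda|\langle\zeta,z\rangle+|z|\langle\xi,\lambda\rangle+\psi(\lambda,z)\bigr)\le0\Bigr).
\end{equation}
Below, inequalities between vectors and negative parts $v_-=\max\{-v,0\}$ are understood coordinatewise.

\begin{lem}\label{lem:feasible}
For every $b\in\R^m$,
\[
\PP\bigl(\text{there is no }z\in\oB(0,1)\text{ with }Gz\le b\bigr)\le2\,\PP\bigl(|\zeta|\le|(\xi+b)_-|\bigr).
\]
\end{lem}

\begin{proof}
If there is no such $z$, the compact convex set $G\oB(0,1)$ is strictly separated from $b-\R_+^m$. Hence there is a unit vector $\lambda\ge0$ with $|G^\top\lambda|+\langle\lambda,b\rangle<0$. Apply~\eqref{eq:gordon} with $A_1$ the set of nonnegative unit vectors, $A_2$ the unit sphere, and $\psi(\lambda,z)=\langle\lambda,b\rangle$. The min-max on the right-hand side equals $|\zeta|+\min_{\lambda\in A_1}\langle\lambda,\xi+b\rangle$, which is at least $|\zeta|-|(\xi+b)_-|$.
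\end{proof}

\subsection{Empty balls}

The balls of $\R^d$ have Vapnik--Chervonenkis dimension $d+1$; see~\cite{Dudley}. By the Sauer--Shelah lemma, the number of subsets that they cut out of a set of $N$ points is at most
\begin{equation}\label{eq:sauer}
\sum_{i\le d+1}\binom Ni\le10^{d+1}(1.1)^N.
\end{equation}
The next lemma is a Poisson version of the $\varepsilon$-net theorem~\cite{VC,HW}.

\begin{lem}\label{lem:empty}
Let $D\subset\R^d$ be a Borel set with $|D|\le\kappa_d$. Let $Y$ be a Poisson process on $D$ with intensity $\tau/\kappa_d$, where $\tau\ge25$. Then
\[
\PP\bigl(\text{there is }x\text{ with }|B(x,1)\cap D|\ge0.8\kappa_d\text{ and }B(x,1)\cap Y=\emptyset\bigr)\le20\cdot10^de^{-\tau/7}.
\]
\end{lem}

\begin{proof}
Call this event $E$, and let $Y'$ be an independent copy of $Y$. Let $E'$ be the event that some ball contains no point of $Y$ and at least $\tau/2$ points of $Y'$. By Chebyshev's inequality, a Poisson variable with mean in $[0.8\tau,\tau]$ is at least $\tau/2$ with probability at least $1/2$. Conditioning on $Y$ gives $\PP(E)\le2\,\PP(E')$.

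Now condition on $Y\cup Y'$, and let $N$ be its cardinality. Each of its points belongs to $Y'$ independently with probability $1/2$. By~\eqref{eq:sauer} and a union bound,
\[
\PP(E')\le10^{d+1}\,2^{-\tau/2}\,\E\bigl[(1.1)^N\bigr]\le10^{d+1}\,2^{-\tau/2}e^{0.2\tau}\le10^{d+1}e^{-\tau/7}.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of the supercritical bound}

Fix $p$ and $T$ as in Theorem~\ref{thm:super}. Let $\cX$ and $\cW$ be the sets of centers of the black and of the white leaves of depth at most $T$. They are independent Poisson processes with intensities $pT/\kappa_d$ and $(1-p)T/\kappa_d$.

For $x\in\R^d$, consider the convex set
\[
K(x)=\bigl\{y\in\oB(0,\rho)\colon |a-x|^2-2\langle a-x,y\rangle>1\ \text{ for all }a\in\cW\bigr\}.
\]
The constraint indexed by $a$ can be written as $|a-x-y|^2>1+|y|^2$. Thus, for $y\in K(x)$, the point $x+y$ lies in no white leaf of depth at most $T$. Distant centers impose no constraint, because
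\begin{equation}\label{eq:far}
|a-x|\ge1+2\rho,\quad |y|\le\rho\qquad\Longrightarrow\qquad|a-x|^2-2\langle a-x,y\rangle\ge1+2\rho.
\end{equation}
We call a segment \emph{passable} if $K(x)\ne\emptyset$ at each of its points. This is a decreasing event for $\cW$. For large $d$ it depends only on the points of $\cW$ within distance $2$ of the segment.

\begin{lem}[Passable segments]\label{lem:passable}
For large $d$, every fixed segment of length at most $2$ is passable with probability at least $1-\delta$, where $\delta=C/d$.
\end{lem}

\begin{lem}[Lifting]\label{lem:lift}
Let $x_1,x_2,\dots$ be an unbounded sequence of points of $\cX$. Suppose that, for every $j$, the segment $[x_j,x_{j+1}]$ is passable and $|x_{j+1}-x_j|^2<4-4/d$. Then the interior of $\cB_T$ contains an unbounded continuous path.
\end{lem}

We first deduce the theorem and then prove the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:super}]
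\emph{Oriented paths.} Write $x=(x^1,x^\perp)\in\R\times\R^{d-1}$, and set
\[
L_j=\{x\colon j\rho\le x^1<(j+1)\rho\},\qquad R=2\sqrt{1-2/d}.
\]
A \emph{chain} is a sequence $\gamma=(x_0,\dots,x_n)$ with $x_0=0$, $x_j\in L_j$, and $|x_{j+1}^\perp-x_j^\perp|\le R$ for all $j<n$. Its steps satisfy
\[
|x_{j+1}-x_j|^2<R^2+4\rho^2=4-4/d.
\]
We write $\gamma\subset\cX$ if $x_1,\dots,x_n\in\cX$. The mean number of points of $\cX$ available for each step is
\[
\mu=\frac{pT}{\kappa_d}\,\rho\,\kappa_{d-1}R^{d-1}=(1+o(1))\frac{pT2^d}{2e\sqrt{2\pi}},
\]
where we used~\eqref{eq:kappa}. Since $30/(2e\sqrt{2\pi})>2.2$, we have $\mu\ge2.1$ for large $d$.

Call a chain passable if all its segments are passable, and let $q(\gamma)$ be the probability of this event. By Lemma~\ref{lem:passable} and the Harris--FKG inequality, $q(\gamma)>0$. Define
\[
Z_n=\mu^{-n}\sum_{\gamma\subset\cX}\frac{\one\{\gamma\text{ is passable}\}}{q(\gamma)},
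\]
where the sum runs over chains with $n$ steps. The Mecke formula gives $\E Z_n=1$.

\emph{Correlations through the white leaves.} Fix two chains $\gamma=(x_j)$ and $\gamma'=(x_j')$. Say that $x$ is \emph{near} $\gamma$ if it is within distance $8$ of a vertex of $\gamma$. Put $w_\gamma(x)=(1-\delta)^{-1}$ if $x$ is near $\gamma$, and $w_\gamma(x)=1$ otherwise.

Let $F$ be the event that $[x'_j,x'_{j+1}]$ is passable for every $j$ such that $x'_j$ is not near $\gamma$. The event $F$ and the passability of $\gamma$ depend on $\cW$ in disjoint regions, so they are independent. The Harris--FKG inequality gives $q(\gamma')\ge\PP(F)\prod_{j<n}w_\gamma(x_j')^{-1}$. Therefore
\begin{equation}\label{eq:pair}
\frac{\PP(\gamma\text{ and }\gamma'\text{ are passable})}{q(\gamma)q(\gamma')}\le\frac{\PP(F)}{q(\gamma')}\le\prod_{j=0}^{n-1}w_\gamma(x'_j).
\end{equation}

\emph{The second moment.} Let $P$ be the Markov kernel that sends $x\in L_j$ to a uniform point of $\{x'\in L_{j+1}\colon|x'^\perp-x^\perp|\le R\}$. For a fixed chain $\gamma$, define functions $u_j$ on $L_j$ by $u_n=1$ and
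\begin{equation}\label{eq:recursion}
u_j(x)=w_\gamma(x)\Bigl(Pu_{j+1}(x)+\mu^{-1}\one\{|x^\perp-x_{j+1}^\perp|\le R\}\,u_{j+1}(x_{j+1})\Bigr).
\end{equation}
The two terms correspond to stepping to a point of $\cX$ and to the vertex of $\gamma$ in the next slab. The restrictions of $\cX$ to different slabs are independent, so
\[
u_0(0)=\mu^{-n}\,\E\sum_{\gamma'\subset\cX\cup\{x_1,\dots,x_n\}}\ \prod_{j=0}^{n-1}w_\gamma(x'_j).
\]
By~\eqref{eq:pair} and the Mecke formula applied to the sum over $\gamma$,
\[
\E Z_n^2\le\sup_\gamma u_0(0).
\]

Let $M=\max_j\sup_{L_j}u_j$, which is finite. For large $d$ we have $w_\gamma\le1+2\delta$, and~\eqref{eq:recursion} gives
\begin{equation}\label{eq:duhamel}
u_j(x)\le Pu_{j+1}(x)+2\delta M\,\one\{x\text{ is near }\gamma\}+\frac{1+2\delta}{\mu}\,M\,\one\{|x^\perp-x^\perp_{j+1}|\le2\}.
\end{equation}
Under $P$, the displacement of $x^\perp$ after $k$ steps is a sum $S_k$ of $k$ independent uniform points of the ball of radius $R$ in $\R^{d-1}$. Its law is symmetric and log-concave. A point of $L_j$ can be within distance $8$ of $x_i$ only if $|i-j|\le8\sqrt d+1$, which leaves at most $16\sqrt d+3$ values of $i$. Iterating~\eqref{eq:duhamel} and using~\eqref{eq:anderson}, we obtain
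\[
M\le1+M\Bigl(2\delta\bigl(16\sqrt d+3\bigr)\sum_{k\ge0}\PP(|S_k|\le8)+\frac{1+2\delta}{\mu}\sum_{k\ge0}\PP(|S_k|\le2)\Bigr).
\]
By Lemma~\ref{lem:walk}, the first sum is at most $216$ and the second is at most $2+o(1)$. Since $\delta=C/d$ and $\mu\ge2.1$, the expression in parentheses is at most $0.97$ for large $d$. Hence $M\le34$, uniformly in $n$ and $\gamma$.

\emph{Conclusion.} By the Cauchy--Schwarz inequality, $\PP(Z_n>0)\ge1/34$ for all $n$. These events are decreasing in $n$, and each chain has finitely many one-step extensions in $\cX$. By K\"onig's lemma, there is an infinite passable chain in $\cX$ with probability at least $1/34$. It is unbounded because $x_j\in L_j$. Lemma~\ref{lem:lift} and ergodicity complete the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:passable}]
For $\varepsilon\in(0,1/10)$ and a standard Gaussian variable $\xi_0$, put
\[
b_\varepsilon(h)=h-\varepsilon-\varepsilon|h-\varepsilon|,\qquad I_k(\varepsilon)=\int_\R e^h\,\E\bigl[(\xi_0+b_\varepsilon(h))_-^{2k}\bigr]\,\mathrm dh.
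\]
These integrals are finite. By dominated convergence, as $\varepsilon\to0$,
\[
I_1(\varepsilon)\to\E\int_\R e^h(\xi_0+h)_-^2\,\mathrm dh=2\,\E e^{-\xi_0}=2\sqrt e.
\]
Since $0.3\cdot2\sqrt e<0.99$, we can fix an absolute constant $\varepsilon$ with $0.3\,I_1(\varepsilon)\le0.995$.

Let $E_x$ be the event that there is $y\in\oB(0,\rho)$ such that
\begin{equation}\label{eq:robust}
|a-x|^2-2\langle a-x,y\rangle\ge1+\varepsilon/d\qquad\text{for all }a\in\cW.
\end{equation}
For such a $y$ and every $a\in\cW$,
\[
|a-x-y|\ge\sqrt{1+|y|^2+\varepsilon/d}>\sqrt{1+|y|^2}+\frac{\varepsilon}{3d}.
\]
Hence $y\in K(x')$ whenever $|x'-x|\le\varepsilon/(3d)$. A segment of length at most $2$ is covered by $Cd$ balls of this radius. It therefore suffices to prove that
\begin{equation}\label{eq:onepoint}
\PP(E_x^{\mathrm c})\le Cd^{-2}.
\end{equation}

Write the points of $\cW$ as $a_i=x+s_i\theta_i$ with $|\theta_i|=1$, and set $h_i=d\log s_i$. The $h_i$ form a Poisson process on $\R$ with intensity $(1-p)Te^h\,\mathrm dh$. The $\theta_i$ are independent and uniform on the sphere.

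If $h_i>2\sqrt d$, then $s_i>1+2\rho$, and the corresponding constraint holds by~\eqref{eq:far}. With probability at least $1-de^{-2\sqrt d}$ there is no point with $h_i<-2\sqrt d$. From now on we consider only the indices with $|h_i|\le2\sqrt d$.

With $z=\sqrt d\,y$, the constraint~\eqref{eq:robust} for $a_i$ reads
\[
\langle\sqrt d\,\theta_i,z\rangle\le d\sinh(h_i/d)-\frac{\varepsilon}{2s_i}.
\]
We have $d\sinh(h_i/d)=h_i+O(d^{-1/2})$ and $s_i=1+O(d^{-1/2})$, so the right-hand side is at least $h_i-\varepsilon$ for large $d$.

Let $\chi_i$ be independent copies of the norm of a standard Gaussian vector in $\R^d$. Then $g_i=\chi_i\theta_i$ are independent standard Gaussian vectors, independent of the $h_i$. The expected number of indices is at most $de^{2\sqrt d}$. Thus, with probability at least $1-e^{-cd}$, we have $|\chi_i/\sqrt d-1|\le\varepsilon$ for all of them. On this event,
\[
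\langle g_i,z\rangle\le b_\varepsilon(h_i)\qquad\Longrightarrow\qquad\langle\sqrt d\,\theta_i,z\rangle\le h_i-\varepsilon.
\]
Applying Lemma~\ref{lem:feasible} conditionally on the $h_i$ gives
\[
\PP(E_x^{\mathrm c})\le de^{-2\sqrt d}+e^{-cd}+2\,\PP\bigl(|\zeta|^2\le U\bigr),\qquad U=\sum_i\bigl(\xi_i+b_\varepsilon(h_i)\bigr)_-^2.
\]
The variable $U$ is a Poisson sum of nonnegative terms, and its $k$th cumulant is at most $TI_k(\varepsilon)$. Hence $\E U\le0.995d$ and $\E(U-\E U)^4\le Cd^2$. It follows that $\PP(U\ge0.997d)\le Cd^{-2}$. Since $\PP(|\zeta|^2\le0.997d)\le e^{-cd}$, this proves~\eqref{eq:onepoint}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Let $\pi\colon[1,\infty)\to\R^d$ be the polygonal path through the $x_j$. For each $s$ choose $y_s\in K(\pi(s))$. By~\eqref{eq:far}, only finitely many constraints matter near $\pi(s)$, and they are strict. Therefore $y_s\in K(\pi(s'))$ for all $s'$ in a neighborhood of $s$. A partition of unity and the convexity of the sets $K(x)$ give a continuous function $y$ with $y(s)\in K(\pi(s))$ for all $s$.

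The path $v(s)=\pi(s)+y(s)$ is unbounded and avoids all white leaves of depth at most $T$. If $\pi(s)=(1-u)x_j+ux_{j+1}$ with $u\in[0,1]$, then
\[
(1-u)|v(s)-x_j|^2+u|v(s)-x_{j+1}|^2=|y(s)|^2+u(1-u)|x_{j+1}-x_j|^2<1.
\]
So $v(s)$ lies in $B(x_j,1)\cup B(x_{j+1},1)$. Consequently, a neighborhood of $v(s)$ is covered by a black leaf of depth at most $T$ and meets no white leaf of depth at most $T$. This neighborhood is contained in $\cB_T$.
\end{proof}

\subsection{Proof of the subcritical bound}

Assume now that $p\le2^{-d}/(100d)$, and fix $\eta=1/25$. A leaf is \emph{shallow} if its depth is at most $99d$. Let $V$ be the complement of the union of the interiors of the shallow white leaves. This is a closed set. Its intersection with a closed ball is semialgebraic, and so has finitely many connected components.

Fix a $1$-net $\Lambda$ of $\R^d$, whose elements we call \emph{sites}.

\begin{defn}\label{def:bad}
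A site $z$ is \emph{bad} if at least one of the following holds:
\begin{enumerate}
\item[(a)] $\oB(z,2)$ is not covered by the white leaves of depth at most $d^2$;
\item[(b)] some component of $V\cap\oB(z,2)$ meets $\oB(z,1)$ and has diameter at least $\eta$.
\end{enumerate}
\end{defn}

Whether $z$ is bad depends only on the white leaves with centers in $\oB(z,3)$.

\begin{defn}\label{def:graph}
Let $\mathcal Y$ be the set of black leaves of depth at most $d^2$. A \emph{triple} consists of three distinct leaves of $\mathcal Y$ whose centers lie in a common closed ball of radius $1+\eta$. A leaf is \emph{marked} if it belongs to a triple.

The graph $H$ has as vertices the shallow black leaves, the marked leaves, and the bad sites. Two such leaves are adjacent if they intersect or belong to a common triple. A bad site is adjacent to every other vertex within distance $7$, where distances to leaves are measured from their centers.
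\end{defn}

The graph $H$ is almost surely locally finite. We need the following three facts.

\begin{lem}[Bad sites]\label{lem:bad}
For large $d$, each site is bad with probability at most $\beta=\exp(-d^{1.1})$.
\end{lem}

\begin{lem}[Reduction to the graph]\label{lem:reduction}
If $\overline{\cB}$ has an unbounded component, then $H$ has an infinite component.
\end{lem}

\begin{lem}[Triples]\label{lem:triple}
Fix $a\in\R^d$. The expected number of ordered pairs of distinct leaves of $\mathcal Y$ whose centers lie, together with $a$, in a closed ball of radius $1+\eta$ is at most
\[
\sigma=d^2(d+1)\Bigl(\frac{3\sqrt3}{8}(1+\eta)^2\Bigr)^d.
\]
\end{lem}

As before, we prove the theorem first.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Fix $r>0$. By Lemma~\ref{lem:reduction}, it suffices to show that the probability that $H$ contains a geodesic $v_0,\dots,v_n$ with $v_0$ located in $B(0,r)$ tends to $0$ as $n\to\infty$.

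Each vertex is of one of three types: an unmarked leaf, which is necessarily shallow, a marked leaf, or a bad site. Fix the sequence of types along the geodesic. Suppose that it contains $m$ marked leaves and $\ell$ bad sites.

\emph{Disjoint witnesses.} Among the indices of the marked leaves, choose a set $I$ of at least $m/3$ indices, any two of which differ by at least $3$. Among the indices of the bad sites, choose a set $J$ of at least $\ell/2$ indices, any two of which differ by at least $2$. Both choices depend only on the sequence of types.

The sites $v_j$ with $j\in J$ are pairwise nonadjacent, because the path is a geodesic. Their mutual distances therefore exceed $7$. For any fixed sites with this property, the events that they are bad are independent of one another and of $\mathcal Y$.

For each $i\in I$, let $\Delta_i$ be a triple containing $v_i$. Its members are pairwise adjacent vertices of $H$. Since the path is a geodesic, the triples $\Delta_i$ with $i\in I$ are pairwise disjoint. For the same reason, the intersection of $\Delta_i$ with the path is one of
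\[
\{v_i\},\qquad\{v_{i-1},v_i\},\qquad\{v_i,v_{i+1}\}.
\]
Fix one of these three possibilities for each $i\in I$. The path together with these triples then consists of distinct leaves and sites. It is a tree of edges and triples glued at single vertices.

\emph{First moment.} We bound the expected number of such configurations by the Mecke formula, integrating out one edge or one triple at a time, from the far end toward $v_0$. The factors are as follows.
\begin{itemize}
\item An edge between two unmarked leaves contributes at most $99d\,p\,2^d\le\vartheta$, where $\vartheta=0.99$.
\item Any other edge between two leaves contributes at most $pd^2(2+2\eta)^d\le A$, where $A=d(1+\eta)^d$.
\item An edge with a site as an endpoint contributes at most $15^d$. Indeed, a ball of radius $7$ contains at most $15^d$ sites, and on average $pd^27^d\le15^d$ centers of leaves of $\mathcal Y$.
\item A triple contributes at most $\sigma$, by Lemma~\ref{lem:triple}. If the triple contains an edge of the path, this factor replaces the factor $A$ of that edge. Since $A\ge1$, we may keep both.
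\end{itemize}
The requirement that the sites indexed by $J$ be bad contributes at most $\beta^{\ell/2}$, by Lemma~\ref{lem:bad}. The choice of $v_0$ contributes a finite factor $C_{d,r}$.

At most $2m$ edges have a marked endpoint, at most $2\ell$ edges have a site as an endpoint, and at least $n-2m-2\ell$ edges join two unmarked leaves. For large $d$ we have $3\sigma<1$. Summing over the $3^{|I|}$ possibilities, the probability that a geodesic with the given sequence of types exists is at most
\[
C_{d,r}\,\vartheta^{\,n-2m-2\ell}\bigl(A^2(3\sigma)^{1/3}\bigr)^m\bigl(15^{2d}\beta^{1/2}\bigr)^\ell.
\]
Summing over all sequences of types gives
\begin{equation}\label{eq:total}
C_{d,r}\,\vartheta^n\Bigl(1+\vartheta^{-2}A^2(3\sigma)^{1/3}+\vartheta^{-2}15^{2d}\beta^{1/2}\Bigr)^{n+1}.
\end{equation}
Since $\frac{3\sqrt3}{8}(1+\eta)^8<0.9$, we have $A^6\sigma\to0$ as $d\to\infty$. We also have $15^{2d}\beta^{1/2}\to0$. For large $d$, the expression in parentheses in~\eqref{eq:total} is therefore smaller than $1/\vartheta$, and~\eqref{eq:total} tends to $0$ as $n\to\infty$.
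\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bad}]
For event~(a), take a $(1/d)$-net of $\oB(z,2)$. If each net point is within distance $1-1/d$ of the center of a white leaf of depth at most $d^2$, then~(a) fails. Hence~(a) has probability at most
\[
(1+4d)^d\exp\bigl(-(1-p)d^2(1-1/d)^d\bigr)\le(1+4d)^de^{-d^2/8}.
\]

For event~(b), set $r_n=10^n\rho$, and let $n$ be the largest integer with $6r_n<\eta$. Then $r_n\ge1/1500$, and so $2^n\ge c\,d^{0.15}$. Take an $r_n$-net of $\oB(z,1)$, which has at most $3001^d$ points. If~(b) holds, Lemma~\ref{lem:tree} provides a net point $y$ and a set $F\in\cT_n(y)$ such that every point of $F$ is within distance $\rho/10$ of $V$.

Fix $F\in\cT_n(y)$. For $v\in F$, define
\[
D_v=B(v,1)\setminus\bigcup_{v'\in F\setminus\{v\}}B(v',1).
\]
These sets are pairwise disjoint. By~\eqref{eq:overlap} and Lemma~\ref{lem:tree}(ii),
\[
|D_v|\ge\kappa_d\Bigl(1-\sum_{i\ge1}2^{i-1}e^{-100^i/8}\Bigr)\ge0.9\kappa_d.
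\]
Suppose that $x\in V$ and $|x-v|\le\rho/10$. Then $B(x,1)$ contains no center of a shallow white leaf. By~\eqref{eq:kappa} and~\eqref{eq:overlap}, we also have $|B(x,1)\cap D_v|\ge0.8\kappa_d$. Thus the event of Lemma~\ref{lem:empty} occurs in $D_v$, with $\tau=99(1-p)d\ge98d$.

These events are independent for different $v\in F$. Using Lemma~\ref{lem:tree}(iii) to count the sets $F$, we find that~(b) has probability at most
\[
3001^d\bigl(e^{11.3d}\cdot20\cdot10^de^{-14d}\bigr)^{2^n}\le3001^d\exp(-d\,2^n/3)\le3001^d\exp(-c\,d^{1.15}).
\]
For large $d$, the sum of the two bounds is at most $\exp(-d^{1.1})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Call a component of $V$ a \emph{pocket} if it has diameter less than $\eta$ and meets a leaf of $\mathcal Y$ that is not a vertex of $H$. Let $\mathcal F$ be the family consisting of the pockets, the leaves that are vertices of $H$, and the balls $\oB(z,1)$ around the bad sites. This is a locally finite family of compact sets of diameter at most $2$.

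We claim that $\mathcal F$ covers $\overline{\cB}$. Let $x\in\overline{\cB}$, and choose a site $z$ with $|x-z|\le1$. We may assume that $z$ is not bad. Since~(a) fails, all black points close to $x$ have their top leaf in $\mathcal Y$. By local finiteness, a single leaf of $\mathcal Y$ is the top leaf along a sequence of points converging to $x$. This leaf contains $x$, so we are done if it is a vertex of $H$.

Otherwise the leaf is not shallow. The points of the sequence then lie in $V$, and so does $x$. Since~(b) fails, the component of $x$ in $V\cap\oB(z,2)$ has diameter less than $\eta$ and lies in $B(z,2)$. It is therefore a component of $V$, and hence a pocket. This proves the claim.

If $\overline{\cB}$ has an unbounded component, it follows that the intersection graph of $\mathcal F$ has an infinite component. Distinct pockets are disjoint, and each member of $\mathcal F$ meets finitely many others. Hence this component contains infinitely many members that are not pockets. We identify these members with vertices of $H$.

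Two such members that intersect are adjacent in $H$. It remains to check that two members meeting the same pocket $Q$ are adjacent as well. If both were leaves, they would form a triple with the leaf in the definition of a pocket, because all three centers are within distance $1+\eta$ of any point of $Q$. That third leaf would then be marked, although it is not a vertex of $H$. So one of the two members is the ball around a bad site. Their centers are within distance $2+\eta$, and they are adjacent in $H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:triple}]
If $a_1,a_2,a_3\in\oB(y,r)$, then
\[
\sum_{i<j}|a_i-a_j|^2=3\sum_i|a_i-y|^2-\Bigl|\sum_i(a_i-y)\Bigr|^2\le9r^2.
\]
Thus, if the two centers are $a+u$ and $a+v$, the pair $(u,v)$ lies in the ellipsoid
\[
\bigl\{(u,v)\in\R^{2d}\colon|u|^2+|v|^2+|u-v|^2\le9(1+\eta)^2\bigr\}.
\]
This quadratic form has determinant $3^d$, so the ellipsoid has volume $\kappa_{2d}\bigl(3\sqrt3\,(1+\eta)^2\bigr)^d$. Moreover,
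\[
\frac{\kappa_{2d}}{\kappa_d^2}=\frac{\Gamma(d/2+1)^2}{\Gamma(d+1)}=(d+1)\int_0^1\bigl(s(1-s)\bigr)^{d/2}\,\mathrm ds\le(d+1)2^{-d}.
\]
The centers of the leaves of $\mathcal Y$ have intensity $pd^2/\kappa_d\le d\,2^{-d}/\kappa_d$. The Mecke formula now gives the claim.
\end{proof}

\appendix

\section{Auxiliary results for Section~\ref{sec:proofs}}\label{sec:appendix}

\begin{lem}[Green's function bounds]\label{lem:walk}
Let $(S_k)_{k\ge0}$ be the random walk in $\R^{d-1}$ that starts at $0$ and whose steps are uniform in the ball of radius $R=2\sqrt{1-2/d}$. For large $d$,
\[
\sum_{k\ge0}\PP(|S_k|\le8)\le216,\qquad\sum_{k\ge0}\PP(|S_k|\le2)\le2+o(1).
\]
\end{lem}

\begin{proof}
For $r>0$, the function $\min\{1,(r/|x|)^{d-3}\}$ is superharmonic on $\R^{d-1}$. Evaluated along the walk, it is a bounded supermartingale. Hence the walk started at $x$ ever enters $\oB(0,r)$ with probability at most $(r/|x|)^{d-3}$.

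For large $d$, a step has second moment at least $3$ and length at most $2$. By optional stopping, the expected exit time from $B(0,16)$ is at most $18^2/3=108$, from any starting point. After leaving this ball, the walk returns to $\oB(0,8)$ with probability at most $1/2$. The expected number of visits to $\oB(0,8)$ is therefore at most $216$, from any starting point.

For the second sum, the terms $k=0$ and $k=1$ contribute $2$. As $d\to\infty$, we have $|S_2|\to\sqrt8$ in probability. So the walk visits $\oB(0,2)$ at some time $k\ge2$ with probability at most $\PP(|S_2|\le2.5)+0.8^{d-3}=o(1)$. By the strong Markov property, the expected number of such visits is at most $216$ times this probability.
\end{proof}

\begin{lem}[Well-separated points near a connected set]\label{lem:tree}
Let $r_n=10^n\rho$. For every $y\in\R^d$ and $n\ge0$, there is a family $\cT_n(y)$ of $2^n$-point subsets of $\R^d$ with the following properties.
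\begin{enumerate}
\item[(i)] Every $F\in\cT_n(y)$ is contained in $\oB(y,4r_n)$.
\item[(ii)] For every $F\in\cT_n(y)$ and $v\in F$, the set $F\setminus\{v\}$ can be split into groups indexed by $i=1,\dots,n$, where group $i$ consists of $2^{i-1}$ points at distance at least $r_i$ from $v$.
\item[(iii)] The family $\cT_n(y)$ has at most $\exp(11.3\,d\,2^n)$ members.
\item[(iv)] If a connected set $\Gamma$ meets $\oB(y,r_n)$ and has diameter greater than $6r_n$, then for some $F\in\cT_n(y)$ every point of $F$ is within distance $\rho/10$ of $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cT_0(y)$ consist of the singletons of a $(\rho/10)$-net of $\oB(y,\rho)$. There are at most $21^d$ of them.

For $n\ge1$, fix an $r_{n-1}$-net of $\oB(y,3r_n)$, which has at most $61^d$ points. Let $\cT_n(y)$ consist of all unions $F'\cup F''$ with $F'\in\cT_{n-1}(y')$ and $F''\in\cT_{n-1}(y'')$, where $y',y''$ are net points with $|y'-y''|\ge1.8r_n$.

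We argue by induction. Property~(i) holds because $3r_n+4r_{n-1}\le4r_n$. The sets $F'$ and $F''$ are at distance at least $1.8r_n-8r_{n-1}=r_n$ from each other, which gives~(ii).

Let $N_n$ be the maximal cardinality of $\cT_n(y)$ over $y$. Then $N_n\le61^{2d}N_{n-1}^2$, so $N_n\le(61^2\cdot21)^{d2^n}$. Since $\log(61^2\cdot21)<11.3$, this gives~(iii).

For~(iv), the set $\Gamma$ contains a point $x'\in\oB(y,r_n)$ and is not contained in $\oB(y,3r_n)$. Being connected, it also contains a point $x''$ with $|x''-y|=3r_n$. Choose net points $y'$ and $y''$ within distance $r_{n-1}$ of $x'$ and $x''$. Then $|y'-y''|\ge2r_n-2r_{n-1}=1.8r_n$, and the induction hypothesis applies at both $y'$ and $y''$.
\end{proof}

\end{document}
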